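\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\softO{O\tilde{~}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal height bounds for zero-dimensional Gr\"obner bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the coefficients of the reduced Gr\"obner basis of a
zero-dimensional ideal in $\Q[x_1,\dots,x_n]$ can be. Suppose that the ideal is
generated by $t$ integer polynomials of degree at most $d$ and height at most
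$h$. Then, for every monomial order, both the basis and the product of its
primes of bad reduction have height $O(n^2d^{2n-1}(h+\log t+n\log d))$. No
assumption is made on multiplicities or on zeros at infinity. For fixed $n$,
the height bound is attained up to a constant factor by the lexicographic order
and, using an elliptic curve, by all degree orders. As an application, we
obtain a $p$-adic algorithm with quadratic convergence in any number of
variables.
\end{abstract}

\section{Introduction}

Gr\"obner bases over $\Q$ are usually computed by modular or $p$-adic
methods, which have a long history~\cite{Winkler88,Pauer92,Arnold03}. Two
quantities govern these methods: the size of the coefficients in the output,
and the number of primes modulo which the computation goes wrong. The subject
of this paper is the order of growth of both, for arbitrary ideals of dimension
zero.

Radical ideals have received the most attention. When the lexicographic basis
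is a triangular set, Dahan and Schost~\cite{DaSc04} proved a height bound that
is quadratic in the B\'ezout number. For two variables and equations of degree
$d$ and height $h$, it reads $\softO(d^3h+d^4)$. Dahan~\cite{Dahan09} treated
all radical bivariate ideals, which gives $\softO(d^7h+d^8)$, and
\cite{BKM24} bounds normal forms modulo radical ideals. The arguments rest on
interpolation at the solutions, whose heights are controlled by an arithmetic
B\'ezout inequality.

Multiple roots are harder, since the heights of the solutions do not control
the local structure. The bounds of~\cite{Dahan17} for non-radical triangular
sets take the primary components as given. The bounds on bad primes
in~\cite{DOSS19,ElSc26} concern the zero set, and not the ideal. The algorithms
of~\cite{Lakshman91,HaLa11} give estimates that are polynomial in $d^n$ for $n$
variables, but do not aim at the exponent. For $t$ bivariate equations and the
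lexicographic order, Schost and St-Pierre~\cite{ScSt23b} used Hermite forms to
bound both the coefficients and the bad primes. They obtained
$\softO(t^2d^9h)$ in general, $\softO(d^5h)$ for $t=2$, and $\softO(t^2d^3h)$
when one equation has a constant leading coefficient in $y$. With the Newton
iteration of~\cite{ScSt23a}, this gave them a complete $p$-adic algorithm in
two variables.

Our main result covers all zero-dimensional ideals and all monomial orders.
Throughout, $x=(x_1,\dots,x_n)$ and $n,d\ge2$. The \emph{height} of a nonzero
integer $a$ is $\log|a|$, and the height of a family of integer polynomials is
the largest height of their coefficients. For a reduced Gr\"obner basis $\cG$
in $\Q[x]$, we let $b(\cG)$ be the height of $\beta\cG$, where $\beta$ is the
least common denominator of its coefficients. If $\cG$ is the basis of
$\langle\cF\rangle$, with $\cF\subset\Z[x]$, a prime $p$ is \emph{good} if it
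does not divide this denominator and $\cG\bmod p$ is the reduced Gr\"obner
basis of $\langle \cF\bmod p\rangle$. Otherwise it is \emph{bad}.

\begin{theorem}\label{thm:upper}
Let $\cF=(f_1,\dots,f_t)$ be in $\Z[x]$, with degree at most $d$, height at
most $h$, and finitely many common zeros in $\C^n$. Set
$$\eta=h+\log(t+n+1)+\log\binom{n+d}{n}.$$
For any monomial order, the reduced Gr\"obner basis $\cG$ of
$\langle\cF\rangle$ satisfies
$$b(\cG)\le 5n\,d^{2n-1}\eta,$$
and all bad primes divide a nonzero integer of height at most
$5n(n+1)\,d^{2n-1}\eta$. The same statements hold for the
$\langle x_1,\dots,x_n\rangle$-primary component of $\langle\cF\rangle$, which
is then compared with the corresponding component of
$\langle\cF\bmod p\rangle$.
\end{theorem}

For $n=2$, this replaces the three bounds of~\cite{ScSt23b} by
$O(d^3(h+\log(td)))$. Thus, arbitrary ideals obey the bound that was known for
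radical triangular sets, without its term $d^4$. We also prove a similar height
bound for all other primary components (Proposition~\ref{prop:primary}).

Our second result says that Theorem~\ref{thm:upper} is optimal. A \emph{degree
order} is a monomial order that refines the total degree, such as the degree
reverse lexicographic one.

\begin{theorem}\label{thm:lower}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $h\ge d(4n\log d+18)$, there are $n$ polynomials in $\Z[x]$, of degree
$d$ and height at most $h$, with $d^n$ simple zeros and the following property.
The denominator of one coefficient of their lexicographic basis is divisible by
a product of distinct primes that has height at least
$\frac1{16}d^{n-1}(d-1)^nh$.
\item For each $n$ there are $c,C>0$ such that, for $d\ge C$ and
$h\ge Cd\log d$, some zero-dimensional ideal, generated by at most $d^n$
polynomials in $\Z[x]$ of degree at most $d$ and height at most $h$, satisfies
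$b(\cG)\ge c\,d^{2n-1}h$ for every degree order.
\end{enumerate}
\end{theorem}

Hence, for fixed $n$ and $h\ge Cd\log d$, the worst-case height is
$\Theta(d^{2n-1}h)$, both for the lexicographic order and for degree orders.
The second case may be unexpected. For a system without zeros at infinity, the
basis for a degree order comes from linear algebra in degree
$O(d)$~\cite{Lazard83}, so its height is only $\softO(d^nh)$. Part (ii) shows
that this advantage disappears in general, already in two variables.

Finally, the $p$-adic algorithm of~\cite{ScSt23b} has an analogue for any
number of variables and any order. As in that paper, we assume that random
primes in an interval can be drawn at softly linear cost. We do not try to
optimize the exponent below.

\begin{theorem}\label{thm:algo}
In the setting of Theorem~\ref{thm:upper}, let
$\delta=\dim_\Q\Q[x]/\langle\cF\rangle$. Given $P\ge1$, one can compute $\cG$
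with probability at least $1-2^{-P}$ from two Gr\"obner basis computations
modulo primes of height $\lambda=O(P+n\log d+\log\eta)$, followed by
$$\Big((\delta+1)\,t\,\tbinom{n+d}{n}\Big)^{O(1)}\ \softO(h+b(\cG)+\lambda)$$
bit operations.
\end{theorem}

\noindent{\bf Outlook.} In Section~\ref{sec:plucker}, we bound the Pl\"ucker
coordinates of the ideal of a generic square system. These are closely related
to Chardin's multivariate subresultants~\cite{Chardin95}, whose relation with
Vandermonde determinants was studied in~\cite{DAJe05}. The generic system has
simple roots, but our bound is an inequality between integer polynomials, so it
survives any degeneration. We reach the input system by a deformation in the
style of Canny~\cite{Canny90}, and Theorem~\ref{thm:upper} follows from
Cramer's rule in Section~\ref{sec:size}. Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}. Its second part uses the quadratic growth of heights
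of Pad\'e approximants on curves of positive genus, a phenomenon studied by
Bombieri and Cohen~\cite{BoCo97}. The algorithm is in Section~\ref{sec:algo}.

\section{Using Pl\"ucker coordinates}\label{sec:plucker}

We write
$$D=d^n,\qquad N=\binom{n+d}{n},\qquad k=2D .$$
For a polynomial $f$ with complex coefficients, $\|f\|$ is the sum of their
absolute values. For a set $S$ of polynomials, $S_{\le j}$ is the subset of
those of degree at most $j$ in $x$.

\subsection{Determinants and resultants}

Let $K$ be a field, and let $U$ be a subspace of codimension $D$ in
$K[x]_{\le k}$. A \emph{determinant modulo $U$} is an alternating $D$-linear
form $\Lambda$ on $K[x]_{\le k}$ that vanishes when one of its arguments is in
$U$. Such forms make up a vector space of dimension one. The values of a
nonzero one on tuples of monomials are the Pl\"ucker coordinates of $U$. For
$q_0$ and $q=(q_1,\dots,q_D)$ in $K[x]_{\le k}$, set
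$$\Cr_\Lambda(q_0;q)=\Lambda(q)\,q_0-\sum_{i=1}^D
\Lambda(q_1,\dots,q_{i-1},q_0,q_{i+1},\dots,q_D)\,q_i .$$
Cramer's rule says that $\Cr_\Lambda(q_0;q)\in U$. This holds even if
$\Lambda(q)=0$: modulo $U$, the expression is an alternating function of $D+1$
vectors in a space of dimension $D$.

We use the following facts on multivariate resultants, for which
see~\cite[Chapter~3]{CLO05}. Given $g=(g_1,\dots,g_n)$ in $K[x]_{\le d}$, let
$\rho(g)$ be the resultant of their parts of degree $d$. It is an integer
polynomial, homogeneous of degree $d^{n-1}$ in the coefficients of each $g_i$.
Suppose that $\rho(g)\ne0$. Then, for $j\ge n(d-1)$, the space
$\langle g\rangle_{\le j}$ has codimension $D$ in $K[x]_{\le j}$ and is spanned
by the products $mg_i$, with $m$ a monomial of degree at most $j-d$. This
applies to $j=k$. Moreover, $g$ has $D$ zeros $z^{(1)},\dots,z^{(D)}$, counted
with multiplicity, and every homogeneous $F(x_0,\dots,x_n)$ satisfies Poisson's
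formula
\begin{equation}\label{eq:poisson}
\Res(g_1,\dots,g_n,F)=\pm\rho(g)^{\deg F}\prod_{j=1}^DF(1,z^{(j)}).
\end{equation}
Here, the $g_i$ are homogenized in degree $d$. Over $\C$, we also have
Sombra's inequality~\cite[Lemma~1.3]{Sombra04}, which in our case reads
\begin{equation}\label{eq:sombra}
|\Res(g_1,\dots,g_n,F)|\le\|F\|^D\prod_{i=1}^n\|g_i\|^{d^{n-1}\deg F}.
\end{equation}

The \emph{Mahler measure} $M(A)$ of a nonzero complex polynomial $A$ is the
exponential of the average of $\log|A|$ on the unit torus. It is
multiplicative, and at least $1$ if $A$ has integer coefficients.

\begin{lemma}\label{lem:mahler}
Let $A\ne0$ be homogeneous of degree $e_i$ in the coefficients of $g_i$, for
$i=1,\dots,n$. Then $|A(g)|\le M(A)\prod_i\|g_i\|^{e_i}$ for all complex $g$.
\end{lemma}
\begin{proof}
In a univariate polynomial $a$ of degree at most $e$, the $j$th coefficient has
absolute value at most $\binom ejM(a)$. Apply this to one variable $c$ of the
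$i$th group, and average the logarithm over the other variables. The
coefficient of $c^j$ in $A$ then has measure at most $\binom{e_i}jM(A)$, and it
is homogeneous of degree $e_i-j$ in the rest of that group. By induction, each
coefficient of $A$ is at most $M(A)$ times the corresponding coefficient in the
multinomial expansion of $\prod_i\|g_i\|^{e_i}$.
\end{proof}

For a point $z$ with coordinates in a valued field, write
$|z|=\max(1,|z_1|,\dots,|z_n|)$. The next lemma is a local form of the
arithmetic B\'ezout inequality.

\begin{lemma}\label{lem:bezout}
Suppose that $\rho(g)\ne0$, and set $\Pi=|\rho(g)|\prod_j|z^{(j)}|$. Over $\C$,
we have $\Pi\le\prod_i\|g_i\|^{d^{n-1}}$. For a non-archimedean absolute value
that is at most $1$ on the coefficients of $g$, we have $\Pi\le1$.
\end{lemma}
\begin{proof}
Take $F=w_0x_0^e+\dots+w_nx_n^e$ in \eqref{eq:poisson}. In the non-archimedean
case, let $e=1$, keep the $w_i$ as indeterminates and apply Gauss's lemma. Over
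$\C$, use \eqref{eq:sombra} and average logarithms over $|w_i|=1$. The measure
of a linear form is at least its largest coefficient, so
$\Pi^e\le(n+1)^D\prod_i\|g_i\|^{ed^{n-1}}$. Now let $e$ tend to infinity.
\end{proof}

\subsection{The generic square system}

Let $G=(G_1,\dots,G_n)$ be polynomials of degree $d$ whose $nN$ coefficients
$\mathbf c$ are indeterminates. Over $\Q(\mathbf c)$, choose a determinant
$\Lambda$ modulo $\langle G\rangle_{\le k}$ whose Pl\"ucker coordinates are in
$\Z[\mathbf c]$ and have no common factor. For polynomials $g$ of degree at
most $d$ over any ring, we denote by $\Lambda_g$ the specialization of
$\Lambda$ at $G=g$. It is an alternating form, possibly zero. It vanishes when
one argument is a product $mg_i$ with $\deg m\le k-d$, since this is a
polynomial identity in $\mathbf c$.

\begin{proposition}\label{prop:generic}
Let $g_1,\dots,g_n\in\C[x]_{\le d}$ satisfy $\|g_i\|\le\Gamma$, with
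$\Gamma\ge1$. Then, for $q_1,\dots,q_D$ in $\C[x]_{\le k}$,
$$|\Lambda_g(q_1,\dots,q_D)|\le D^{D/2}\,(N\Gamma)^{nkd^{n-1}}\prod_j\|q_j\| .$$
\end{proposition}
\begin{proof}
By multilinearity, it is enough to consider a tuple $\mathbf m$ of $D$
monomials with $\Lambda(\mathbf m)\ne0$. The zeros $z^{(j)}$ of $G$ are
distinct, as are those of its specialization $(x_i^d-1)_i$. Hence
$V(q)=\det(q_i(z^{(j)}))$ is a nonzero determinant modulo
$\langle G\rangle_{\le k}$, over an algebraic closure of $\Q(\mathbf c)$. It is
therefore proportional to $\Lambda$. Define
$$\Theta(\mathbf m)=\rho(G)^{2k}\,V(\mathbf m)^2 .$$
This is invariant under permutations of the zeros, so it lies in
$\Q(\mathbf c)$. Take an irreducible element of $\Z[\mathbf c]$, and extend the
associated absolute value to the algebraic closure. We have
$|V(\mathbf m)|\le\prod_j|z^{(j)}|^k$, so Lemma~\ref{lem:bezout} gives
$|\Theta(\mathbf m)|\le1$. Thus $\Theta(\mathbf m)$ is in $\Z[\mathbf c]$.

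Now $\Theta(\mathbf m)=\theta\,\Lambda(\mathbf m)^2$ for all tuples
$\mathbf m$, with $\theta\ne0$ independent of $\mathbf m$. Since the
$\Lambda(\mathbf m)$ have no common factor, $\theta$ is in $\Z[\mathbf c]$.
This has two consequences.

First, scaling $G_i$ does not move the zeros, so $\Theta(\mathbf m)$ is
homogeneous of degree $2kd^{n-1}$ in the coefficients of each $G_i$. It follows
that $\Lambda(\mathbf m)$ is homogeneous of degree at most $kd^{n-1}$ in each
of these groups.

Second, $M(\Lambda(\mathbf m))^2\le M(\Theta(\mathbf m))$. On the unit torus we
have $\|G_i\|=N$. Hadamard's inequality and Lemma~\ref{lem:bezout} then give
$|\Theta(\mathbf m)|\le D^DN^{2nkd^{n-1}}$ almost everywhere. So
$M(\Lambda(\mathbf m))\le D^{D/2}N^{nkd^{n-1}}$, and Lemma~\ref{lem:mahler}
concludes the proof.
\end{proof}

\subsection{Deforming an arbitrary system}\label{sec:deform}

To deal with bad primes, we will need systems with parameters. Let thus
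$\cF=(f_1,\dots,f_t)$ be in $\Z[\mathbf s][x]_{\le d}$, where $\mathbf s$ is a
finite, possibly empty, set of indeterminates. With new indeterminates
$u_{ij}$, $v_{im}$ and $\eps$, set
$$g_i=\sum_{j=1}^tu_{ij}f_j,\qquad
\tilde g_i=g_i+\eps\sum_{\deg m\le d}v_{im}\,m\qquad(1\le i\le n),$$
where $m$ runs over monomials. Let $R=\Z[\mathbf s,u,v]$. For $p$ a prime or
$p=0$, let $K_p$ be the fraction field of $R/pR$, and let $\Omega_p$ be its
algebraic closure. The leading coefficient of $\rho(\tilde g)$ in $\eps$ is the
generic resultant, so $\rho(\tilde g)$ is nonzero in $K_p(\eps)$ for all $p$.

The coefficients of $\tilde g$ are algebraically independent over $\Q$, so
$\Lambda_{\tilde g}\ne0$. Let $\eps^a$ be the largest power of $\eps$ that
divides all its values on monomials, and put
$$\tilde\Lambda=\eps^{-a}\Lambda_{\tilde g},\qquad
\Lambda_0=\tilde\Lambda|_{\eps=0}.$$
Then $\Lambda_0$ is a nonzero alternating form on $R[x]_{\le k}$, with values
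in $R$. Below, $\cO_z$ is the local ring of $\Omega_p[x]$ at a point $z$.

\begin{lemma}\label{lem:limit}
Let $p$ be a prime or zero, and let $z\in\Omega_p^n$ be an isolated zero of
$\cF\bmod p$. If $q\in\Omega_p[\eps][x]$ is in the ideal generated by
$\tilde g$ in $\Omega_p(\eps)[x]$, then $q|_{\eps=0}$ is in
$\langle\cF\rangle\cO_z$. In particular, for $q_0,\dots,q_D$ in $R[x]_{\le k}$,
the reduction of $\Cr_{\Lambda_0}(q_0;q_1,\dots,q_D)$ modulo $p$ is in
$\langle\cF\rangle\cO_z$.
\end{lemma}
\begin{proof}
At a point outside $V(\cF)$, the equations $g_i=0$ are $n$ independent linear
conditions on $u$. The pairs formed by such a point and a solution $u$ thus
form a variety of dimension at most $nt$. Its generic fiber over the space of
the $u_{ij}$ is finite. This means that $V(g)\setminus V(\cF)$ is finite, so
$z$ is an isolated zero of $g$.

It follows that $\tilde g_1,\dots,\tilde g_n,\eps$ is a system of parameters in
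the regular local ring of $\Omega_p[\eps,x]$ at $(0,z)$. It is therefore a
regular sequence, and $\eps$ is not a zero divisor modulo $\tilde g$ in this
ring. So $q$ belongs to the ideal that $\tilde g$ generates there. Setting
$\eps=0$ gives the first claim.

The reduction of $\tilde\Lambda$ modulo $p$ vanishes on the products
$m\tilde g_i$. As $\rho(\tilde g)\ne0$, it is a determinant modulo
$\langle\tilde g\rangle_{\le k}$ over $K_p(\eps)$. By Cramer's rule, the first
claim applies to the reduction of
$\Cr_{\tilde\Lambda}(q_0;q_1,\dots,q_D)$.
\end{proof}

We now identify $\Lambda_0$ in characteristic zero. The limit of the deformed
system may have extra components, both in affine space and at infinity. The
following lemma shows that degree $k=2D$ is enough to remove them. We allow a
second finite family $\cF'\subset\Z[x]_{\le D}$ of equations, which takes no
part in the deformation.

\begin{lemma}\label{lem:span}
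Suppose that $\cF$ has finitely many zeros over $\Omega_0$. Let $J$ be the
ideal generated by $\cF$ and $\cF'$ in $K_0[x]$. Let $T$ be the span of the
products $mf$ of degree at most $k$, with $m$ a monomial and
$f\in\cF\cup\cF'$. Then $\Lambda_0$ is a determinant modulo a subspace $U$ of
codimension $D$ in $K_0[x]_{\le k}$, such that
$$U\subset J\quad\text{and}\quad J_{\le D}\subset U+T .$$
\end{lemma}
\begin{proof}
Let $\tilde I$ be the ideal generated by $\tilde g$ in $K_0(\eps)[x]$. For
$j\ge0$, let $U_j$ be the set of all $q|_{\eps=0}$, for $q$ in
$\tilde I\cap K_0[\eps][x]_{\le j}$. This intersection is a saturated
$K_0[\eps]$-submodule of $K_0[\eps][x]_{\le j}$, hence a direct summand. So
$U_j$ has codimension $D$ for $j\ge n(d-1)$. Take $U=U_k$. The form
$\tilde\Lambda$ vanishes on $\tilde I_{\le k}$, so $\Lambda_0$ vanishes on $U$.
All zeros of $\cF$ are isolated, so Lemma~\ref{lem:limit} gives $U\subset J$.

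Both $U_j$ and the $x_iU_j$ lie in $U_{j+1}$. After homogenizing each $U_j$ in
degree $j$, we thus obtain a homogeneous ideal of $K_0[x_0,\dots,x_n]$ with
Hilbert polynomial $D$. It defines a subscheme $W\subset\mathbb P^n$ of length
$D$. A scheme of length $D$ imposes $D$ independent conditions on forms of
degree at least $D-1$. By comparing codimensions, we see that $U$ consists
exactly of the polynomials whose homogenization in degree $k$ vanishes on $W$.

Let $W'$ be the affine part of $W$, and let $D'$ be its length. The coordinate
ring of $W'$ is spanned by the monomials of degree less than $D'$. Given $q$ in
$J_{\le D}$, we can therefore find polynomials $a_f$ of degree less than $D'$
such that
$$q'=q-\sum_{f\in\cF\cup\cF'}a_ff$$
vanishes on $W'$. The degree of $q'$ is at most $D+D'$, so its homogenization
in degree $k$ is divisible by $x_0^{D-D'}$. The rest of $W$ has length $D-D'$
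and is supported on $x_0=0$, so this power of $x_0$ vanishes on it. Hence
$q'\in U$, and $q\in U+T$.
\end{proof}

\section{Heights and primes of bad reduction}\label{sec:size}

We keep the notation of Section~\ref{sec:deform}. Norms $\|\cdot\|$ now take
into account all variables, including $\mathbf s$.

\begin{proposition}\label{prop:main}
In the setting of Lemma~\ref{lem:span}, suppose that
$N+\sum_j\|f_j\|\le e^\eta$, and that $\|f\|\le e^{\eta'}$ for $f\in\cF'$, with
$\eta'\ge0$. Suppose also that the reduced Gr\"obner basis $\cG$ of $J$, for
some monomial order, has its coefficients in $\Q$. Then there is a nonzero
integer $\beta$ such that:
\begin{itemize}[leftmargin=*]
\item $\beta\cG$ is in $\Z[x]$ and has height at most
$5nd^{2n-1}\eta+D\eta'$;
\item if $p$ is a prime that does not divide $\beta$, and $z\in\Omega_p^n$ is
an isolated zero of $\cF\bmod p$, then $\cG\bmod p$ is contained in
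$\langle\cF,\cF'\rangle\cO_z$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $B$ be the set of standard monomials of $\cG$. B\'ezout's theorem, applied
to the isolated zeros of $g_1,\dots,g_n$, gives $|B|\le D$. Since $B$ is closed
under division, all elements of $\cG$ have degree at most $D$.

We build a basis $q=(q_1,\dots,q_D)$ of $K_0[x]_{\le k}/U$ in three stages.
First, take products $w_1,\dots,w_l$ of the form $mf$ that give a basis of
$(U+T)/U$. Next, add the elements of $B$. They are independent modulo $U+T$,
because $U+T\subset J$. Finally, complete the family with monomials. Then
$\Delta=\Lambda_0(q)$ is a nonzero element of $R$. We let $\beta$ be any one of
its nonzero integer coefficients.

Take $\gamma=m_0-\sum_{m\in B}c_mm$ in $\cG$. By Lemma~\ref{lem:span}, $\gamma$
is in $U+T$. So the coordinates of $m_0$ in the basis $q$ are $c_m$ on the
elements of $B$, and zero on the monomials added in the last stage. By Cramer's
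rule, $\Delta c_m$ is the value of $\Lambda_0$ at $q$ with $m$ replaced by
$m_0$. Furthermore,
\begin{equation}\label{eq:cramer}
\Cr_{\Lambda_0}(m_0;q)=\Delta\,\gamma-\sum_{i=1}^l\Delta_iw_i,\qquad
\text{with all }\Delta_i\in R .
\end{equation}

As $c_m$ is a rational number, $\beta c_m$ is one of the coefficients of
$\Delta c_m\in R$. Therefore, $\beta$ and all $\beta c_m$ are integer
coefficients of polynomials of the form $\Lambda_{\tilde g}(q')\in R[\eps]$,
where each entry of $q'$ is a monomial or a product $mf$. A coefficient of a
polynomial is bounded by its maximum on the unit torus. On that torus,
$\|\tilde g_i\|\le e^\eta$ and $\|q'_j\|\le e^{\eta+\eta'}$.
Proposition~\ref{prop:generic} thus bounds the height of $\beta\cG$ by
$$\tfrac12D\log D+2nd^{2n-1}(\log N+\eta)+D(\eta+\eta').$$
We have $\log N\le\eta$ and $\log D\le n\eta$, and
$(\frac n2+1)D\le nd^{2n-1}$. This proves the first item.

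If $p$ does not divide $\beta$, then $\gamma$ can be reduced modulo $p$, and
$\Delta$ is nonzero in $K_p$. By Lemma~\ref{lem:limit}, the left-hand side of
\eqref{eq:cramer} reduces to an element of $\langle\cF\rangle\cO_z$. The $w_i$
are multiples of elements of $\cF\cup\cF'$, so the second item follows.
\end{proof}

It remains to exclude the primes modulo which the dimension increases. The same
proposition does this.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\cF'$ empty to treat $\langle\cF\rangle$, and
$\cF'=(x_1^D,\dots,x_n^D)$ to treat its primary component at the origin. The
latter choice is valid over any field where $\cF$ has finitely many zeros,
since all multiplicities are then at most $D$. In both cases $\eta'=0$.
Proposition~\ref{prop:main}, with $\mathbf s$ empty, gives an integer $\beta_0$
and the bound on $b(\cG)$.

For $r=1,\dots,n$, let $\cF_r$ consist of $\cF$ and of the $r$ polynomials
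$s_{i0}+s_{i1}x_1+\dots+s_{in}x_n$, $1\le i\le r$, whose coefficients are
indeterminates. This system has no zero in characteristic zero, so its reduced
basis is $\{1\}$. It satisfies the norm condition of
Proposition~\ref{prop:main}, because $N+tNe^h+n(n+1)\le e^\eta$. We obtain an
integer $\beta_r$ such that $\cF_r\bmod p$ has no isolated zero when $p$ does
not divide $\beta_r$. The product $\beta=\beta_0\cdots\beta_n$ has height at
most $5n(n+1)d^{2n-1}\eta$.

Let $p$ be a prime that does not divide $\beta$. If the zero set of
$\cF\bmod p$ had dimension $r\ge1$, its intersection with $r$ generic
hyperplanes would be finite and nonempty, contrary to the choice of $\beta_r$.
So all zeros of $\cF\bmod p$ are isolated. By the choice of $\beta_0$, the
polynomials in $\cG\bmod p$ belong to $\bar J=\langle\cF,\cF'\bmod p\rangle$
locally at each of these zeros. Hence they belong to $\bar J$.

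Conversely, $\cG$ is monic with coefficients in $\Z_{(p)}$. Dividing by $\cG$
the elements of $\cF\cup\cF'$ and the S-polynomials of $\cG$ takes place over
$\Z_{(p)}$, and leaves zero remainders. Thus $\cG\bmod p$ is a reduced
Gr\"obner basis whose ideal contains $\bar J$, and so equals $\bar J$.
\end{proof}

The freedom in the choice of $\cF'$ also gives a bound for primary
decompositions.

\begin{proposition}\label{prop:primary}
In the setting of Theorem~\ref{thm:upper}, let $J$ be any intersection of
primary components of $\langle\cF\rangle$ in $\Q[x]$. Every reduced Gr\"obner
basis $\cG$ of $J$ satisfies $b(\cG)=O(n\,d^{2n-1}(\eta+d\log d))$.
\end{proposition}
\begin{proof}
There are at most $D$ zeros, so some linear form $\ell$ with coefficients in
$\{0,\dots,D^2\}$ separates them. By \eqref{eq:poisson}, the polynomial
$A(Y)=\Res(\tilde g_1,\dots,\tilde g_n,Yx_0-\ell)\in R[\eps][Y]$ is a nonzero
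scalar multiple of the characteristic polynomial of $\ell$ modulo $\tilde g$.
So $A(\ell)$ is in $\langle\tilde g\rangle$. Take the lowest nonzero
coefficient of $A$ in $\eps$, and then any nonzero coefficient of the result in
$u,v$. By Lemma~\ref{lem:limit}, we get a nonzero $A_0\in\Z[Y]$, of degree at
most $D$, with $A_0(\ell)\in\langle\cF\rangle$. By \eqref{eq:sombra},
$M(A_0)\le e^{nd^{n-1}\eta}(1+nD^2)^D$.

Let $A_1\in\Z[Y]$ be the primitive factor of $A_0$ that collects, with their
multiplicities, the roots lying in $\ell(V(J))$. Then
$J=\langle\cF,A_1(\ell)\rangle$, as one checks at each zero of $\cF$. Moreover,
$\|A_1(\ell)\|\le 2^DM(A_0)(nD^2)^D$. We conclude by
Proposition~\ref{prop:main}, with $\cF'=(A_1(\ell))$ and
$\eta'=nd^{n-1}\eta+O(nD\log d)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The lexicographic order}

We prove Theorem~\ref{thm:lower}(i), for the order $x_1\prec\dots\prec x_n$, by
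projecting a random grid onto a line. Let $S=\lfloor e^{h/d}\rfloor-n$. Our
assumption on $h$ gives $S\ge e^{h/d}/2$. Choose integers $a_{ij}$
independently and uniformly in $\{1,\dots,S\}$, and set
$$f_1=\prod_{j=1}^d(x_1-x_2-\dots-x_n-a_{1j}),\qquad
f_i=\prod_{j=1}^d(x_i-a_{ij})\quad(2\le i\le n).$$
These polynomials have norm at most $(S+n)^d\le e^h$. Their zeros are indexed
by $\sigma\in\{1,\dots,d\}^n$. The zero of index $\sigma$ has first coordinate
$s_\sigma=\sum_ia_{i\sigma_i}$ and second coordinate $a_{2\sigma_2}$.

Call an unordered pair $\{\sigma,\tau\}$ \emph{full} if $\sigma_i\ne\tau_i$ for
all $i$. There are $\frac12d^n(d-1)^n$ full pairs. We say that such a pair
\emph{detects} a prime $p$ if $s_\sigma-s_\tau$ is a nonzero multiple of $p$,
and if no other pair, full or not, has a difference divisible by $p$.

\begin{lemma}\label{lem:detect}
If some prime is detected, the system has $D$ simple zeros. Furthermore, one
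coefficient of its lexicographic basis has a denominator divisible by all
detected primes.
\end{lemma}
\begin{proof}
The $s_\sigma$ are pairwise distinct in this case. So the zeros are simple, and
the basis contains $x_2-r(x_1)$, where $r$ has degree less than $D$ and
$r(s_\sigma)=a_{2\sigma_2}$ for all $\sigma$. The coefficient of $x_1^{D-1}$ in
$r$ is
$$\sum_\sigma\frac{a_{2\sigma_2}}{\prod_{\sigma'\ne\sigma}(s_\sigma-s_{\sigma'})}.$$
Suppose that $\{\sigma,\tau\}$ detects $p$. The terms of index other than
$\sigma,\tau$ are $p$-integral. The remaining two add up to
$(a_{2\sigma_2}/w-a_{2\tau_2}/w')/(s_\sigma-s_\tau)$, for integers $w,w'$ with
$w\equiv w'\not\equiv0\bmod p$. We have
$a_{2\sigma_2}\not\equiv a_{2\tau_2}\bmod p$, since otherwise replacing
$\sigma_2$ by $\tau_2$ in $\sigma$ would produce a second congruent pair. So
the sum has negative valuation at $p$.
\end{proof}

Fix a prime $p$ with $8D^2<p\le S/4$, and a full pair. Its difference is a
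linear form in the $a_{ij}$, with coefficients in $\{0,\pm1\}$. It is a nonzero
multiple of $p$ with probability at least $1/p-2/S\ge1/(2p)$. Up to sign, this
form determines the pair. Hence it is linearly independent modulo $p$ from the
form of any other pair, and both forms vanish modulo $p$ with probability at
most $4/p^2$. There are fewer than $D^2/2$ other pairs, so our pair detects $p$
with probability at least
$$\frac1{2p}-\frac{2D^2}{p^2}\ge\frac1{4p}.$$

For a given $p$, these events are disjoint. Recall Mertens' estimate
$|\sum_{p\le y}\log(p)/p-\log y|\le2$. It shows that the expected value of
$\sum\log p$, taken over the detected primes in our range, is at least
$$\frac{d^n(d-1)^n}{8}\sum_{8D^2<p\le S/4}\frac{\log p}{p}
\ \ge\ \frac{d^n(d-1)^n}{8}\Big(\frac hd-2n\log d-9\Big)
\ \ge\ \frac{d^{n-1}(d-1)^nh}{16}.$$
Some choice of the $a_{ij}$ reaches this value, and Lemma~\ref{lem:detect}
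finishes the proof.

\subsection{Degree orders}

We now prove Theorem~\ref{thm:lower}(ii). We place an elliptic curve in affine
space, and take an ideal that contains a point $P$ of the curve with
multiplicity $\mu$ of order $d^n$. This will force an element of the Gr\"obner
basis to vanish at the point $-\mu P$, whose height is quadratic in $\mu$.

In this subsection, $n$ is fixed, and all implied constants depend only on it.
The height of a rational number is the larger of the heights of its numerator
and denominator. The construction depends on integers $m\ge2$ and $q\ge1$, and
we set
$$\mu=2m^n,\qquad \nu=3m^{n-1},\qquad K=(n+3)m .$$

\smallskip\noindent{\bf The curve.} Let $E$ be the elliptic curve
$Y^2+Y=X^3-X$, with origin $O$. The point $P_0=(0,0)$ has infinite order. By
the N\'eron--Tate theorem~\cite[VIII.9.3]{Silverman09}, the height of $X(jP_0)$
is $\kappa j^2+O(1)$ for some $\kappa>0$. Let $P=qP_0$. Move $P$ to $(0,0)$,
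make its tangent horizontal, and rescale to clear denominators. We obtain
coordinates $\xi,\zeta$ in which $E$ has equation
$$\zeta^2+a_1\xi\zeta+a_3\zeta=\xi^3+a_2\xi^2,$$
with integers $a_i$ of height $O(q^2)$. Here, $\xi$ is an affine function of
$X$, with coefficients of height $O(q^2)$. The divisor of $\zeta$ is
$2(P)+(P')-3(O)$, where $P'=-2P=(-a_2,0)$. As $P'\ne P$, we have $a_2\ne0$.

Let $L(l)$ be the space of functions on $E$ that are regular outside $O$ and
have a pole of order at most $l$ there. It has for basis the $\xi^i\zeta^j$
with $i\le2$ and $2i+3j\le l$. Their pole orders are $0,2,3,\dots,l$.

Write $\zeta^j=A_j\zeta+B_j$, with $A_j,B_j$ in $\Z[\xi]$. These polynomials
have degree at most $3j/2$ and height $O(jq^2)$. With a bar denoting
conjugation over $\Q(\xi)$, that is, composition with $-1$ on $E$, we set
$$A=A_m=\frac{\zeta^m-\bar\zeta^m}{\zeta-\bar\zeta}.$$
At $P$ and $P'$, the function $\zeta$ vanishes and $\bar\zeta$ does not,
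because $P$ has infinite order. So $A$ vanishes at neither point.

Put $y_i=\zeta^{m^i}$ for $1\le i\le n-1$, and $y=y_{n-1}$, which has a pole of
order $\nu$. Let $V_j\subset L(j\nu)$ be the space of functions that are
polynomials of degree at most $j$ in $\xi,y_1,\dots,y_{n-1}$. We will use two
properties of these spaces.

\begin{lemma}\label{lem:spaces}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For $\xi^i\zeta^j$ in the basis of $L(\mu+1)$, the function
$A\xi^i\zeta^j$ is an integer polynomial in $\xi,y_1,\dots,y_{n-1}$, of degree
at most $K$ and height $O(mq^2)$.
\item For $j\ge0$, the products of elements of $L(\mu+1)$ and $V_j$ span
$L(\mu+1+j\nu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), write $j=j_0+j_1m+\dots+j_{n-1}m^{n-1}$, with $j_0,\dots,j_{n-2}<m$.
Then $j_{n-1}\le m$. We have
$A\zeta^{j_0}=A_{j_0}(y_1-B_m)+AB_{j_0}$, which has degree at most $3m$ and
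height $O(mq^2)$. Multiply it by $\xi^iy_1^{j_1}\cdots y_{n-1}^{j_{n-1}}$.

For (b), comparing pole orders gives $L(l)+yL(l)=L(l+\nu)$ for $l>\nu$. Now
$\mu\ge\nu$, and $V_j$ contains $1,y,\dots,y^j$.
\end{proof}

Since $A\ne0$, the function $y_1$ is not in $\Q(\xi)$. The ideal of relations
between $\xi,y_1,\dots,y_{n-1}$ is thus generated by
\begin{equation}\label{eq:curve}
y_1^2-(\zeta^m+\bar\zeta^m)\,y_1+(-\xi^3-a_2\xi^2)^m,\qquad
y_i^m-y_{i+1}\quad(1\le i\le n-2),
\end{equation}
where $\zeta^m+\bar\zeta^m$ is a polynomial in $\xi$ of degree at most $3m/2$.
The parts of highest degree are $\pm\xi^{3m},y_1^m,\dots,y_{n-2}^m$. They form
a regular sequence. So the homogenizations of \eqref{eq:curve} generate the
ideal of the image of $E$ under $(1:\xi:y_1:\dots:y_{n-1})$ in $\mathbb P^n$.

\smallskip\noindent{\bf The ideal.} We change the affine chart, to send $P'$ to
infinity. For an integer $\lambda\geq 1$, the function
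$\ell=\xi+a_2+\lambda y$ vanishes at $P'$ but not at $P$, and has a pole of
order $\nu$ at $O$. The function $A$ has fewer than $3m$ zeros, and $y$
vanishes at none of them. We can therefore choose $\lambda\le3m$ such that
$\ell$ and $A$ have no common zero. Define a ring homomorphism
$\phi:\Q[x]\to\Q(E)$ by
$$\phi(x_1)=1/\ell,\qquad \phi(x_{i+1})=y_i/\ell\quad(1\le i\le n-1).$$
Then $\xi/\ell=\phi(1-a_2x_1-\lambda x_n)$, so
$\phi(\Q[x]_{\le j})=\ell^{-j}V_j$ for all $j$.

Rewriting \eqref{eq:curve} in this chart gives $n-1$ generators of $\ker\phi$,
of degree at most $3m$. For each of the $\mu+1$ basis elements $\xi^i\zeta^j$
of $L(\mu+1)$, Lemma~\ref{lem:spaces}(a) gives a polynomial
$\psi_{ij}\in\Z[x]_{\le K}$ with $\phi(\psi_{ij})=\ell^{-K}A\xi^i\zeta^j$. We
set
$$I=\ker\phi+\langle\,x_n^m\psi_{ij}\,\rangle_{i,j}.$$
This ideal has $n+\mu$ generators in $\Z[x]$, of degree at most $(n+4)m$ and
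height $O(m(q^2+\log m))$. It strictly contains the ideal of an irreducible
curve, so it has finitely many zeros.

The divisor $(\mu+1)(O)-\mu(P)$ has degree one. Up to a scalar, there is thus a
unique nonzero $\Phi\in L(\mu+1)$ that vanishes to order at least $\mu$ at $P$.
Its divisor is $\mu(P)+(Q)-(\mu+1)(O)$, with $Q=-\mu P\ne O$.

\begin{lemma}\label{lem:line}
We have $\phi(I_{\le K})=\Q\cdot\ell^{-K}A\Phi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:spaces}(b), $\phi(I)$ is the increasing union of the spaces
$$\ell^{-K-m-j}A\,y^m\,L(\mu+1+j\nu),\qquad j\ge0 .$$
Take $f$ in $\Q[x]_{\le K}$, and write $\phi(f)=\ell^{-K}F$ with $F\in V_K$. As
$I$ contains $\ker\phi$, we have $f\in I$ if and only if
$$\frac{\ell^{m+j}}{y^m}\cdot\frac FA\in L(\mu+1+j\nu)\quad
\text{for all large }j .$$
The zeros of $y^m$ are $P$, with multiplicity $\mu$, and $P'$. The factor
$\ell^{m+j}/y^m$ is regular at $P'$ for large $j$. It is a unit at the zeros of
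$A$, and has poles of orders $\mu$ at $P$ and $j\nu$ at $O$. So the condition
says that $F/A$ is in $L(\mu+1)$ and vanishes to order at least $\mu$ at $P$,
that is, $F\in\Q\cdot A\Phi$. Finally, $A\Phi$ does lie in $V_K$, by
Lemma~\ref{lem:spaces}(a).
\end{proof}

\smallskip\noindent{\bf The height.} Let $\cG$ be the reduced basis of $I$ for
a degree order, and set $b=b(\cG)$. Dividing an element of $I_{\le K}$ by $\cG$
only involves elements of $\cG$ of degree at most $K$. By
Lemma~\ref{lem:line}, one of them, say $\gamma$, is such that
$\ell^K\phi(\gamma)$ is a nonzero multiple of $A\Phi$. In particular, this
function vanishes at $Q$.

After clearing the denominators of $\gamma$, it becomes an integer polynomial
in $\xi$ and $\zeta$, of degree $O(m^n)$ and height $b+O(m(q^2+\log m))$. Use
$\zeta^j=A_j\zeta+B_j$ to make it linear in $\zeta$, and multiply by the
conjugate. We obtain a nonzero polynomial in $\Z[\xi]$, of height at most
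$2b+O(m^nq^2)$, with the rational root $\xi(Q)$. The height of a rational root
is at most that of the polynomial. On the other hand, $Q=-\mu qP_0$, so
$\xi(Q)$ has height at least $\kappa\mu^2q^2-O(q^2)$. Therefore
$$b\ \ge\ 2\kappa\,m^{2n}q^2-O(m^nq^2),$$
which is at least $\kappa m^{2n}q^2$ for large $m$.

Given $d$ and $h$, take $m=\lfloor d/(n+4)\rfloor$, so that $n+\mu\le d^n$. Let
$C_1m(q^2+\log m)$ be our bound on the height of the generators, and take the
largest $q$ for which it is at most $h$. If $h\ge Cd\log d$ with $C$ large
enough, then $q\ge1$ and $q^2\ge h/(8C_1m)$. This gives
$b\ge c\,d^{2n-1}h$, and proves Theorem~\ref{thm:lower}(ii).

\section{The $p$-adic algorithm}\label{sec:algo}

\subsection{Newton iteration}

In two variables, \cite{ScSt23a} lifts a parametrization that is specific to
the lexicographic order. We lift the multiplication matrices instead, as is
done numerically for a multiple root in~\cite{HMS17}. Suppose that
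$\delta\ge1$, since otherwise there is nothing to lift.

Let $B$ be the set of standard monomials of $\cG$. Let $\partial B$ be the set
of monomials $x_im$ that are not in $B$, for $m\in B$. Introduce unknowns
$Z_{m,m'}$, for $m\in\partial B$ and $m'\in B$; there are at most $n\delta^2$
of them. On the free module with basis $(e_m)_{m\in B}$, let $M_i$ map $e_m$ to
$e_{x_im}$ if $x_im\in B$, and to $\sum_{m'}Z_{x_im,m'}e_{m'}$ otherwise.
Consider the system
$$\Sigma:\qquad M_iM_j-M_jM_i=0,\qquad f_l(M_1,\dots,M_n)\,e_1=0,$$
for all $i,j,l$, where monomials are evaluated with their factors in a fixed
order. The coefficients of the normal forms of the monomials in $\partial B$
form a solution $Z^*$. It includes the coefficients of $\cG$.

\begin{lemma}\label{lem:jacobian}
If $p$ is good, then $Z^*$ is $p$-integral, and the Jacobian matrix of $\Sigma$
at $Z^*$ has full column rank modulo $p$.
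\end{lemma}
\begin{proof}
The first claim holds because $\cG$ is monic and $p$-integral. A vector in the
kernel of the Jacobian matrix gives a solution $Z$ of $\Sigma$ over
$\F_p[\eps]/\langle\eps^2\rangle$. The matrices $M_i$ at $Z$ commute, so
$m(M)e_1=e_m$ for $m\in B$, and $m(M)e_1=\sum_{m'}Z_{m,m'}e_{m'}$ for
$m\in\partial B$. Moreover, the whole ideal $\langle\cF\bmod p\rangle$
annihilates $e_1$. Since $p$ is good, this ideal contains
$m-\sum_{m'}Z^*_{m,m'}m'$ for all $m\in\partial B$. Hence $Z=Z^*\bmod p$, and
the vector is zero.
\end{proof}

We can therefore select a square subsystem of $\Sigma$ whose Jacobian matrix is
invertible modulo $p$. Newton iteration on it computes $Z^*\bmod p^{2j}$ from
$Z^*\bmod p^j$. Each step takes $(\delta tN)^{O(1)}$ operations modulo
$p^{2j}$. The same number of operations in $\F_p$ suffices to select the
subsystem, and to obtain $Z^*\bmod p$ from $\cG\bmod p$~\cite{FGLM93}.

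\subsection{Analysis}

We can now prove Theorem~\ref{thm:algo}, following the outline
of~\cite{ScSt23b}. Set $H=5n(n+1)d^{2n-1}\eta$ and $b=b(\cG)\le H$. Choose two
independent random primes $p,p'$ in $(C,2C]$, where $C$ is a large enough
constant multiple of $2^PH\log H$. Their height is in
$O(P+n\log d+\log\eta)$.

Compute the reduced bases of $\cF$ modulo $p$ and $p'$. Lift the first one
modulo $p^j$, for $j=2,4,8,\dots$ After each step, attempt a rational
reconstruction of its coefficients, with numerators and denominators less than
$\sqrt{p^j/2}$~\cite[Section~5.10]{GaGe13}. Return the first candidate whose
reduction modulo $p'$ is defined and equals the second basis. Report failure if
the step with $p^j>2e^{2H}$ is passed without success.

Suppose that $p$ and $p'$ are good. As soon as $p^j>2e^{2b}$, the candidate is
$\cG$, and it is accepted. There are $O(\log H)$ earlier steps. A wrong
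candidate at such a step differs from $\cG$ in some coefficient. The numerator
of the difference is a nonzero integer of height $O(H)$, and the candidate is
rejected unless $p'$ divides this integer.

By Theorem~\ref{thm:upper}, the algorithm thus succeeds if $p$ does not divide
a certain nonzero integer of height at most $H$, and $p'$ does not divide a
nonzero integer of height $O(H\log H)$ that depends only on $\cF$ and $p$.
These integers have $O(H\log H/\log C)$ prime factors in $(C,2C]$, an interval
that contains $\Omega(C/\log C)$ primes. The probability of failure is
therefore at most $2^{-P}$.

In a successful run, all moduli have height $O(b+\lambda)$. Reducing the input,
Newton iteration, rational reconstruction and the tests all take time softly
linear in $h+b+\lambda$, with a factor polynomial in $(\delta+1)tN$. This is
the announced bound.

\end{document}
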